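# Zero-Range Scatterers along Fractional Brownian Paths

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when a quantum particle in $\mathbb R^d$ can interact with a point moving along a fractional Brownian motion of Hurst index $H$. A non-trivial zero-range limit exists if and only if $d<\max(1/H,4H)$. When this inequality fails, every family of self-adjoint interactions with shrinking support leads to the free evolution, whatever its strength. In particular, Brownian point scatterers are invisible in every dimension $d\ge2$. When $Hd<1$, on the other hand, the delta potential needs no renormalisation, so that point interactions exist in all dimensions. The main tool is an energy estimate for a Markovian lift of the path, in which the size of the interaction does not appear.

**Contents**

1. Introduction
2. The cut-off construction
3. Rough Point Interactions

## 1 Introduction

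Point interactions are the standard model for a quantum particle scattered by objects much smaller than its wavelength. When the scatterers follow trajectories $y^1,\dots,y^n$ in $\mathbb R^d$, the equation is formally
$$
i\partial_t\psi=-\Delta\psi+\sum_{\nu=1}^n\lambda_\nu\,\delta(x-y^\nu_t)\,\psi ,\qquad \psi_0=\varphi\in L^2(\mathbb R^d).
$$
One gives it a meaning as the limit, when $\varepsilon\to0$, of equations
$$
i\partial_t\psi=-\Delta\psi+W_\varepsilon(t,y_t)\,\psi , \tag{1.1}
$$
where $W_\varepsilon$ is a self-adjoint interaction confined to the balls of radius $\varepsilon$ around the scatterers. Its shape and strength may be tuned with $\varepsilon$. The first question is whether any tuning produces a limit other than the free evolution.

For scatterers at rest the answer is classical. In 1961, Berezin and Faddeev [BF61] constructed the three-dimensional point interaction, and in 1972 Friedman [Fri72] studied limits of potentials with small support. Non-trivial limits exist exactly when $d\le3$, and in dimensions two and three they require a renormalised coupling. The theory is presented in [AGHH88].

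Time dependence came later. Fixed centres with variable strength were treated by Sayapova and Yafaev [SY84], and in dimensions one and two in [HMN09, CCF16]. Moving centres on the line are considered in [NZ07]. In three dimensions the form domain moves with the centres. Dell'Antonio, Figari and Teta dealt with this difficulty for the heat equation in [DFT98] and for the Schrödinger equation in [DFT00], where they reduced the problem to a Volterra equation and obtained a unitary propagator along non-intersecting $C^3$ paths. Posilicano [Pos07] improved their result for a single centre. The authors of [DFT00] describe their theorem as a first step towards a quantum particle in a fluid of classical particles. They point out that their smoothness assumption is not optimal and leave the optimal condition open. The usual models for particles in a fluid, namely Brownian motion and its fractional versions, are out of reach of these results.

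Rough motion has been studied for potentials of fixed range. Pillet [Pil85] found a closed equation for the conditional mean of a wave function in a Markovian potential. Beceanu and Soffer [BS11a, BS11b, BS19] proved dispersive estimates for potentials in rough or random motion. In another direction, Catellier and Gubinelli [CG16] showed that translation along a fractional Brownian path can make a distributional coefficient admissible in a differential equation, and Bechtold [Bec22] applied this effect to heat equations with singular potentials. None of these works controls (1.1) uniformly in the strength of the interaction.

In this work we answer the question for independent fractional Brownian trajectories, in every dimension and for every Hurst index. We prove that a non-trivial limit of (1.1) exists if and only if
$$
d<D(H):=\max\Big(\frac1H,\;4H\Big).
$$
Otherwise the scatterers are *invisible*: the solution of (1.1) converges to the free solution, uniformly over all choices of $W_\varepsilon$.

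| dimension | $d=1$ | $d=2$ | $d=3$ | $d\ge4$ |
|---|---|---|---|---|
| invisible | never | $H=\frac12$ | $\frac13\le H\le\frac34$ | $H\ge\frac1d$ |

Thus roughness first destroys the three-dimensional point interaction and then restores it. It also creates point interactions in dimensions where none exists at rest. The threshold $1/H$ is the critical dimension for the path to hit points, see [Tal98]. The threshold $4H$ has a different origin. Heuristically, a shaken point source radiates mass at frequency $\omega$ at a rate $\omega^{d/2}\,\omega^{-1-2H}$, and this fails to be integrable at infinity when $d\ge4H$.

The difficulty in proving invisibility is that $W_\varepsilon$ is arbitrary, so that no expansion in $W_\varepsilon$ is available. We write the path as a superposition of Ornstein–Uhlenbeck processes, in the spirit of Carmona and Coutin [CC98], and use Pillet's equation for the conditional mean. Self-adjointness then yields an energy estimate from which $W_\varepsilon$ has disappeared. What remains is to construct a cut-off around the scatterers which is small in a dual norm of Kipnis–Varadhan type [KV86]. For $H\ge1/2$ this cut-off contains a corrector, as in the perturbed test function method [PSV77].

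The paper is organised as follows. In Section 2 we introduce the interactions and the Markovian lifts, prove the energy estimate (Proposition 2.6) and construct the cut-offs (Proposition 2.8). Together they give a quantitative bound for uniformly distributed starting points, Theorem 2.9. In Section 3 we first deduce invisibility for arbitrary starting points in Theorem 3.1. We then construct non-trivial limits, from iterated integrals when $Hd<1$ (Theorem 3.3) and from a Volterra equation when $H>d/4$ (Theorem 3.5). These results combine into the main one, Theorem 3.6. We do not attempt to classify all the limits that can occur when $d<D(H)$.

## 2 The cut-off construction

The aim of this section is a bound on the effect of the interaction in (1.1) which depends only on its range. We fix $d,n\ge1$, $T>0$ and $H\in(0,1)$, and write $D=D(H)$. We set $L^2=L^2(\mathbb R^d;\mathbb C)$, $U(t)=e^{it\Delta}$ and $\varphi_t=U(t)\varphi$. Inner products are antilinear in the first argument. In this section $\ell\ge10$ is a fixed period, and implicit constants depend only on $d,n,T,H$ and $\ell$.

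**Definition 2.1.** An *interaction of range $\varepsilon$* is a strongly continuous, norm-bounded map $W$ from $[0,T]\times(\mathbb R^d)^n$ to the bounded self-adjoint operators on $L^2$, such that
$$
W(t,z)u=0\quad\text{whenever $u$ vanishes on }\bigcup_{\nu=1}^n B(z^\nu,\varepsilon).
$$
A *periodic interaction of range $\varepsilon$* is defined in the same way, except that $W(t,\cdot)$ is $\ell\mathbb Z^{dn}$-periodic and the union of balls is replaced by its $\ell\mathbb Z^d$-periodisation.

No relation between $\|W\|$ and $\varepsilon$ is imposed. By self-adjointness, $W(t,z)u$ is always supported in the union of balls. For a continuous path $y$ in $(\mathbb R^d)^n$, the Hamiltonian $-\Delta+W(t,y_t)$ has the unitary propagator $U^W_y(t,s)=\sum_{p\ge0}(-i)^pZ^p_{ts}$, where $Z^0_{ts}=U(t-s)$ and
$$
Z^p_{ts}=\int_{s<t_1<\dots<t_p<t}U(t-t_p)W(t_p,y_{t_p})U(t_p-t_{p-1})\cdots W(t_1,y_{t_1})U(t_1-s)\,dt_1\cdots dt_p. \tag{2.1}
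$$
By dominated convergence, $U^W_y(t,s)\varphi$ is continuous in $y$ for the uniform norm.

**Example 2.2.** The definition covers multiplication by $\sum_\nu V_\nu(x-z^\nu)$ for any bounded real functions $V_\nu$ supported in $B(0,\varepsilon)$. This includes resonant wells and very high barriers. It also covers finite-rank interactions, as well as couplings which depend on time and on the positions of all the scatterers.

We now approximate one fractional Brownian motion by a function of a finite-dimensional Markov process. Set
$$
g(u)=1-e^{-u}\quad\text{if }H<\tfrac12,\qquad g(u)=u-1+e^{-u}\quad\text{if }H\ge\tfrac12 .
$$
Let $N\ge1$. If $H\neq\frac12$, we take the rates and weights
$$
\gamma_j=2^{j/N},\qquad \sigma_j^2=c_HN^{-1}\gamma_j^{-2H},\qquad -N^2\le j<N^2,
$$
where $c_H$ is fixed by $2c_H\int_0^\infty g(u)u^{-1-2H}du=\log 2$. The blocks $J_k=\{j:2^k\le\gamma_j<2^{k+1}\}$, for $-N\le k<N$, have $N$ elements each. Hence, uniformly in $N$,
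$$
\sum_{j\in J_k}\sigma_j^2\asymp2^{-2Hk}. \tag{2.2}
$$
If $H=\frac12$, we take a single index, with $\gamma=2^N$ and $\sigma^2=1/(2\gamma)$.

**Definition 2.3 (Markovian lift).** Let $\mathbb T=\mathbb R^d/\ell\mathbb Z^d$. Let $\eta_j$ be independent stationary $\mathbb R^d$-valued Ornstein–Uhlenbeck processes with covariance $e^{-\gamma_j|t|}I$, and let $z_0$ be uniform on $\mathbb T$ and independent of them. The *lift of order $N$* is the process $X=(z,\eta)$, together with the $\mathbb T$-valued position $Y$, given by
$$
\begin{aligned}
&\dot z=0, && Y(z,\eta)=z+\sum_j\sigma_j\eta_j &&\text{if }H<\tfrac12,\\
&\dot z=v(\eta):=\sum_j\gamma_j\sigma_j\eta_j,\quad && Y(z,\eta)=z &&\text{if }H\ge\tfrac12 .
\end{aligned}
$$

The process $X$ is stationary. Its law $\pi$ at any time is the product of the uniform and standard Gaussian measures. Its generator is $\mathcal A=L+S$, where
$$
L=\sum_j\gamma_j(\Delta_{\eta_j}-\eta_j\cdot\nabla_{\eta_j})
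$$
is symmetric in $L^2(\pi)$, while $S=0$ if $H<\frac12$ and $S=v\cdot\nabla_z$ if $H\ge\frac12$. In both cases $S$ is antisymmetric.

**Lemma 2.4.** *Modulo $\ell\mathbb Z^d$ we have $Y(X_t)=Z+B^N_t$, where $Z$ is uniform on $[0,\ell)^d$ and independent of $B^N$. As $N\to\infty$, the process $B^N$ converges in law in $C([0,T];\mathbb R^d)$ to a fractional Brownian motion of index $H$.*

*Proof.* Conditionally on the process $\eta$, the point $Y(X_0)$ is uniform, and the increments of $Y(X)$ are functions of $\eta$. This gives the decomposition. The process $B^N$ is centred and Gaussian with stationary increments. Its coordinates are independent, with variance $2\sum_j\sigma_j^2g(\gamma_jt)$.

For $H=\frac12$ this variance is at most $t$ and tends to $t$. For $H\ne\frac12$ it is a Riemann sum in the variable $\log\gamma$. By (2.2) it is at most $C\sum_{k\in\mathbb Z}2^{-2Hk}g(2^{k+1}t)\lesssim t^{2H}$, and by the choice of $c_H$ it converges to $t^{2H}$. The covariances therefore converge, and tightness follows from Kolmogorov's criterion. ∎

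For $n$ scatterers we take $n$ independent copies of the lift. We keep the notation $X,\pi,\mathcal A,L,S$ for the product, and write $Y=(Y^1,\dots,Y^n)$. For functions of the state $\xi$, let $\|\cdot\|$ be the norm of $L^2(\pi)$ and put
$$
\mathcal E(u)=-\langle u,Lu\rangle,\qquad \|u\|_1^2=\|u\|^2+\mathcal E(u),\qquad \|u\|_{-1}^2=\langle u,(1-L)^{-1}u\rangle .
$$
The last two norms are dual to each other. For one scatterer, $\mathcal E(u)=\sum_j\gamma_j\|\nabla_{\eta_j}u\|^2$. The operators $\nabla$ and $\Delta$ without subscript always act on the variable $x\in\mathbb R^d$.

**Definition 2.5.** A *cut-off of range $\varepsilon$* is a smooth complex function $\chi(x,\xi)$ such that $\chi(x,\xi)=1$ whenever $x$ is within distance $\varepsilon$ of some $Y^\nu(\xi)$ modulo $\ell\mathbb Z^d$. We require $\chi$ and all its derivatives to be bounded by polynomials in $\eta$. Its *cost* is
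$$
\mathcal C(\chi)=\sup_x\Big(\|\chi(x,\cdot)\|+\|\nabla\chi(x,\cdot)\|+\|(\mathcal A-i\Delta)\chi(x,\cdot)\|_{-1}\Big).
$$

The next proposition shows that the cost of a single cut-off controls all interactions of the same range.

**Proposition 2.6 (Energy estimate).** *Let $W$ be a periodic interaction of range $\varepsilon$ and let $\chi$ be a cut-off of range $\varepsilon$. Then, for all $\varphi\in H^1(\mathbb R^d)$,*
$$
\sup_{t\le T}\mathbb E\big\|U^W_{Y(X)}(t,0)\varphi-\varphi_t\big\|^2\le C_T\,\mathcal C(\chi)^2\,\|\varphi\|_{H^1}^2 ,
$$
*where $C_T$ depends only on $T$.*

*Proof.* By density we may assume that $\varphi$ is a Schwartz function. Let $\mathcal H=L^2(\pi;L^2)$. We extend $\mathcal E$ and $\|\cdot\|_1^2$ to $\mathcal H$ by integrating over $x$.

*Step 1: Two linear facts.* Let $P_t$ be the transition semigroup of $X$. Its adjoint $P_t^*$ is obtained by replacing $v$ by $-v$, and has generator $L-S$. For $f\in L^2(0,T;\mathcal H)$, set
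$$
m(t)=\int_0^t\big(P^*_{t-s}\otimes U(t-s)\big)f(s)\,ds. \tag{2.3}
$$
We claim that
$$
\|m(t)\|^2+2\int_0^t\mathcal E(m)\,ds\le2\operatorname{Re}\int_0^t\langle m,f\rangle\,ds, \tag{2.4}
$$
and that, for $F(s)=\varphi_s$ or $F(s)=\chi\varphi_s$,
$$
\langle F(t),m(t)\rangle=\int_0^t\big\langle(\partial_s+\mathcal A-i\Delta)F,m\big\rangle\,ds+\int_0^t\langle F,f\rangle\,ds. \tag{2.5}
$$
Consider the class of smooth functions whose derivatives decay rapidly in $x$ and grow at most polynomially in $\eta$. It is preserved by $P_t^*\otimes U(t)$, because $X$ solves a linear stochastic equation. Suppose that $f$ is a finite sum of such functions multiplied by continuous functions of time. Then $\partial_tm=(L-S+i\Delta)m+f$, and (2.4) and (2.5) follow by differentiation, the former with equality. Such $f$ are dense in $L^2(0,T;\mathcal H)$. The claim follows, since $m$ depends continuously on $f$ in $C([0,T];\mathcal H)$ and $\mathcal E$ is lower semicontinuous.

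*Step 2: The conditional mean.* Write $\psi_t=U^W_{Y(X)}(t,0)\varphi$, and set
$$
e_t=\psi_t-\varphi_t,\qquad \delta(t)^2=\mathbb E\|e_t\|^2,\qquad m(t,\xi)=\mathbb E[e_t\mid X_t=\xi].
$$
By Duhamel's formula, $e_t=-i\int_0^tU(t-s)W(s,Y(X_s))\psi_s\,ds$, and $\psi_s$ depends only on $X$ up to time $s$. The Markov property therefore gives, for $G\in\mathcal H$,
$$
\mathbb E\langle G(X_t),e_t\rangle=-i\int_0^t\big\langle P_{t-s}G,\;U(t-s)W(s,Y)(m(s)+\varphi_s)\big\rangle\,ds .
$$
Thus $m$ has the form (2.3), with $f=-iW(s,Y)(m+\varphi_s)$.

Since $\|\psi_t\|=\|\varphi_t\|$, we have $\|e_t\|^2=-2\operatorname{Re}\langle\varphi_t,e_t\rangle$. Taking expectations and using (2.5) with $F=\varphi_s$, we obtain
$$
\delta(t)^2=-2\operatorname{Re}\langle\varphi_t,m(t)\rangle=-2\operatorname{Re}\int_0^t\langle\varphi_s,f\rangle\,ds. \tag{2.6}
$$
As $W$ is self-adjoint, $\operatorname{Re}\langle m+\varphi_s,f\rangle=0$. The right-hand sides of (2.4) and (2.6) are therefore equal, and
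$$
\|m(t)\|^2+2\int_0^t\mathcal E(m)\,ds\le\delta(t)^2. \tag{2.7}
$$

*Step 3: Insertion of the cut-off.* The function $f$ is supported where $\chi=1$, so we may replace $\varphi_s$ by $\chi\varphi_s$ in the last integral of (2.6). We have
$$
(\partial_s+\mathcal A-i\Delta)(\chi\varphi_s)=\varphi_s\,(\mathcal A-i\Delta)\chi-2i\,\nabla\varphi_s\cdot\nabla\chi .
$$
We now apply (2.5) with $F=\chi\varphi_s$. Using duality in $\xi$ for each fixed $x$, and then the Cauchy–Schwarz inequality in $x$, we get
$$
\delta(t)^2\le2\,\mathcal C(\chi)\|\varphi\|\,\|m(t)\|+6\,\mathcal C(\chi)\|\varphi\|_{H^1}\int_0^t\|m(s)\|_1\,ds .
$$
Let $\delta_*=\sup_{t\le T}\delta(t)$, which is at most $2\|\varphi\|$. By (2.7), $\|m(t)\|\le\delta_*$ and $\int_0^T\|m\|_1^2\,ds\le(T+\frac12)\delta_*^2$. Hence $\delta_*^2\le C_T\,\mathcal C(\chi)\|\varphi\|_{H^1}\delta_*$, and the proposition follows. ∎

**Remark 2.7.** Inequality (2.7) says that whatever the conditional mean loses through the randomness of the path is part of the scattered mass. This is where the self-adjointness of $W$ is used. For a scatterer at rest the form $\mathcal E$ vanishes and nothing is gained.

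It remains to find cut-offs of small cost. For $d\ge D$ and $\varepsilon\le\frac12$, define
$$
\Theta(\varepsilon)=\varepsilon^{d-D}\quad\text{if }d>D,\qquad \Theta(\varepsilon)=|\log\varepsilon|^{-1}\quad\text{if }d=D .
$$

**Proposition 2.8.** *Let $d\ge D$ and $\varepsilon\le\frac12$. For all sufficiently large $N$ there is a cut-off $\chi$ of range $\varepsilon$ with $\mathcal C(\chi)^2\lesssim\Theta(\varepsilon)$. The implicit constant is independent of $\varepsilon$ and $N$.*

*Proof.* We take $n=1$ until the last step. Set $r_k=2^{-k\min(H,1/2)}$ and let $M\ge1$ be the largest integer with $r_M\ge\varepsilon$. Then $r_M\asymp\varepsilon$ and $M\asymp|\log\varepsilon|$. We assume that $N>M$.

Fix a smooth function $a:\mathbb R^d\to[0,1]$ which equals $1$ on $B(0,2)$ and vanishes outside $B(0,3)$. We regard $a_k=a(\cdot/r_k)$ as a function on $\mathbb T$, so that
$$
\|\nabla^pa_k\|^2_{L^2(\mathbb T)}\lesssim r_k^{d-2p},\qquad 0\le p\le3 .
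$$
All our cut-offs depend on $(x,z)$ through $x-z$. As $z$ is uniform, the norms in Definition 2.5 are independent of $x$.

*Step 1: The case $H>\frac12$.* Let $\alpha$ be a smooth function on $\mathbb T$, and let $w$ be an $\mathbb R^d$-valued linear function of $\eta$ with $\mathbb E[v\otimes w]=I$. Set
$$
\chi=\alpha(x-z)-i\,w\cdot\nabla\alpha(x-z). \tag{2.8}
$$
If $\alpha=1$ on a ball, then so does $\chi$, for every $\eta$. On functions of $x-z$ we have $S=-v\cdot\nabla$, and a direct computation gives
$$
(\mathcal A-i\Delta)\chi=\big[-v\cdot\nabla\alpha+i(v\otimes w-I):\nabla^2\alpha\big]-\big[i\,Lw\cdot\nabla\alpha+w\cdot\nabla\Delta\alpha\big]. \tag{2.9}
$$
The corrector has removed the term $-i\Delta\alpha$, which does not depend on $\eta$ and would gain nothing from the norm $\|\cdot\|_{-1}$.

For $1\le k\le M$, let $\chi_k$ be given by (2.8) with $\alpha=a_k$ and
$$
w=w_k=s_k^{-2}\sum_{j\in J_k}\gamma_j\sigma_j\eta_j,\qquad s_k^2=\sum_{j\in J_k}\gamma_j^2\sigma_j^2\asymp r_k^{4H-4}.
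$$
The coordinates of $\eta_j$ are eigenfunctions of $-L$ with eigenvalue $\gamma_j$. The centred products of a coordinate of $\eta_l$ with a coordinate of $\eta_j$ are eigenfunctions with eigenvalue $\gamma_l+\gamma_j$. Using (2.2), $2^k=r_k^{-2}$ and $\frac12<H<1$, we find
$$
\|v\|_{-1}^2\lesssim\sum_{p\in\mathbb Z}\frac{2^{(2-2H)p}}{1+2^p}\lesssim1,\qquad
\|v\otimes w_k-I\|_{-1}^2\lesssim s_k^{-2}\sum_{p\in\mathbb Z}\frac{2^{(2-2H)p}}{2^p+2^k}\lesssim r_k^2,
$$
as well as
$$
\|w_k\|^2\lesssim r_k^{4-4H},\qquad\|Lw_k\|_{-1}^2\lesssim r_k^{2-4H},\qquad\|w_k\|_{-1}^2\lesssim r_k^{6-4H}.
$$
Since $L$ acts only on $\eta$, the norm of a product of a function of $z$ and a function of $\eta$ factorises. The terms which make up $\mathcal C(\chi_k)$ therefore fall into two groups:

- The function $\chi_k$, the part $\nabla a_k$ of its gradient, and the first bracket in (2.9) have squared norms $\lesssim r_k^{d-2}$.
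- The part $w_k\cdot\nabla^2a_k$ of its gradient and the second bracket in (2.9) have squared norms $\lesssim r_k^{d-4H}$.

If $d>D=4H$, the function $\chi=\chi_M$ has the required cost. If $d=4H$, we take $\chi=M^{-1}\sum_{k=1}^M\chi_k$. The terms of the second group are linear in $(\eta_j)_{j\in J_k}$. For different $k$ they are thus orthogonal, both in $L^2(\pi)$ and for $\|\cdot\|_{-1}$. Since $d>2$, we conclude that
$$
\mathcal C(\chi)^2\lesssim M^{-2}\Big(\sum_kr_k^{(d-2)/2}\Big)^2+M^{-2}\cdot M\lesssim M^{-1}.
$$

*Step 2: The case $H=\frac12$.* Here $D=2$ and $v=(\gamma/2)^{1/2}\eta$. We use (2.8) with $w=2v/\gamma$. Then $Lw=-2v$ and
$$
\|v\|_{-1}^2\lesssim1,\qquad \|w\|^2+\|v\otimes w-I\|_{-1}^2\lesssim\gamma^{-1}=2^{-N}.
$$
By (2.9), $\mathcal C(\chi)\lesssim\|\alpha\|_{H^1}+2^{-N/2}\|\alpha\|_{H^3}$. Take $\alpha=a_M$ if $d\ge3$, and $\alpha=M^{-1}\sum_{k=1}^Ma_k$ if $d=2$. The supports of the $\nabla a_k$ have bounded overlap, so in both cases $\|\alpha\|^2_{H^1}\lesssim\Theta(\varepsilon)$. The second term is smaller than the first once $N$ is large.

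*Step 3: The case $H<\frac12$.* Now $\mathcal A=L$ and $d\ge1/H>2$. We cannot centre the cut-off at $Y$, because $\sum_j\gamma_j\sigma_j^2$ diverges with $N$. We therefore remove the fast modes from $Y$, except on the rare event that they are large.

Let $\beta_l=\sum_{j\in J_l}\sigma_j\eta_j$, whose variance is $\asymp r_l^2$. For $1\le k\le M$, set
$$
Y_k=Y-\sum_{l>k}\beta_l\,a(\beta_l/b_{kl}),\qquad b_{kl}=c\sqrt{r_kr_l},\qquad \chi_k=a_k(x-Y_k).
$$
The constant $c=c(H)>0$ is chosen so that $3\sum_{l>k}b_{kl}\le r_k$. Then $|Y_k-Y|\le r_k$ everywhere. Hence $\chi_k$ is a cut-off of range $r_k$, and its derivatives vanish unless $r_k\le\operatorname{dist}(x,Y)\le4r_k$. Integrating first over $z$ gives
$$
\|\chi_k\|^2+\|\nabla\chi_k\|^2\lesssim r_k^{d-2}.
$$
We always have $|\nabla_{\eta_j}Y_k|\lesssim\sigma_j$. If $j\in J_l$ with $l>k$, this derivative vanishes unless $|\beta_l|>2b_{kl}$, an event of probability at most $C\exp(-c'2^{(l-k)H})$. Therefore
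$$
\mathcal E(\chi_k)\lesssim r_k^{d-2}\Big(\sum_{l\le k}2^{(1-2H)l}+\sum_{l>k}2^{(1-2H)l}e^{-c'2^{(l-k)H}}\Big)\lesssim r_k^{d-2}\,2^{(1-2H)k}=r_k^{d-1/H}.
$$
Take $\chi=\chi_M$ if $d>1/H$, and $\chi=M^{-1}\sum_{k=1}^M\chi_k$ if $d=1/H$. In the second case the gradients $\nabla_\eta\chi_k$ have supports of bounded overlap, so that $\mathcal E(\chi)\lesssim M^{-1}$. In both cases
$$
\|\chi\|^2+\|\nabla\chi\|^2+\mathcal E(\chi)\lesssim\Theta(\varepsilon),\qquad \|L\chi\|_{-1}^2\le\mathcal E(\chi).
$$

It remains to bound $\Delta\chi$. Let $s^2=\sum_{j\in J_0}\sigma_j^2\asymp1$. For $1\le p\le d$, let $\partial_{e_p}=s^{-1}\sum_{j\in J_0}\sigma_j\,\partial/\partial\eta_j^p$, which is the derivative along a unit vector $e_p$ in the variable $\eta$. The function $\chi$ depends on $x$ and $(\eta_j)_{j\in J_0}$ only through $x-\beta_0$. Hence
$$
\Delta\chi=-s^{-1}\sum_{p=1}^d\partial_{e_p}\partial_{x_p}\chi .
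$$
For the standard Gaussian measure, the adjoint of $\partial_{e_p}$ satisfies $\|\partial_{e_p}^*u\|^2=\|\partial_{e_p}u\|^2+\|u\|^2$. This is at most $\|u\|_1^2$, because $\gamma_j\ge1$ on $J_0$. By duality, $\|\Delta\chi\|_{-1}\lesssim\|\nabla\chi\|$.

*Step 4: Several scatterers.* Let $\chi^\nu$ be the cut-off constructed above for the $\nu$-th copy of the lift, and set $\chi=1-\prod_\nu(1-\chi^\nu)$. This is a cut-off of range $\varepsilon$, and
$$
(\mathcal A-i\Delta)\chi=\sum_\nu\big((\mathcal A-i\Delta)\chi^\nu\big)\prod_{\mu\ne\nu}(1-\chi^\mu)+i\sum_{\nu\ne\mu}\nabla\chi^\nu\cdot\nabla\chi^\mu\prod_{\mu'\ne\nu,\mu}(1-\chi^{\mu'}).
$$
If $F$ and $G$ depend on disjoint sets of copies, then $\|FG\|=\|F\|\|G\|$ and $\|FG\|_{-1}\le\|F\|_{-1}\|G\|$. Applying this to each term, and to the analogous expansions of $\chi$ and $\nabla\chi$, gives $\mathcal C(\chi)\lesssim\mathcal C(\chi^1)(1+\mathcal C(\chi^1))^{n-1}$. As $\Theta$ is bounded, the proof is complete. ∎

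We can now remove the approximation and state the main result of this section.

**Theorem 2.9.** *Let $d\ge D$. Let $B$ consist of $n$ independent fractional Brownian motions of index $H$ in $\mathbb R^d$, and let $Z$ be uniform on $[0,\ell)^{dn}$ and independent of $B$. For every $\varepsilon\le\frac12$, every periodic interaction $W$ of range $\varepsilon$ and every $\varphi\in H^1(\mathbb R^d)$,*
$$
\sup_{t\le T}\mathbb E\big\|U^W_{Z+B}(t,0)\varphi-\varphi_t\big\|^2\lesssim\Theta(\varepsilon)\,\|\varphi\|_{H^1}^2 .
$$

*Proof.* By Propositions 2.6 and 2.8, the bound holds with $B^N$ in place of $B$ for all large $N$. For fixed $W$ and $t$, the quantity under the expectation is a bounded continuous function of the path. Lemma 2.4 allows us to pass to the limit. ∎

**Remark 2.10.** For $H\ge\frac12$ the paths $B^N$ are $C^1$, and for $H=\frac12$ they are Langevin trajectories of small mass. An interaction of range smaller than $\varepsilon$ also has range $\varepsilon$. The proof therefore shows that the free evolution is also obtained if one first takes a zero-range limit along $Z+B^N$, with any choice of couplings, and only then lets $N\to\infty$.

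## 3 Rough Point Interactions

We now return to equation (1.1). From here on, $y=(y^1,\dots,y^n)$ consists of independent fractional Brownian motions of index $H$ with arbitrary deterministic starting points, except in Theorem 3.5, where the path is deterministic. We first treat the range $d\ge D$ and then construct non-trivial limits in the two remaining regimes.

**Theorem 3.1.** *If $d\ge D$, then for every $\varphi\in L^2$,*
$$
\lim_{\varepsilon\to0}\;\sup_W\;\sup_{t\le T}\;\mathbb E\big\|U^W_y(t,0)\varphi-\varphi_t\big\|^2=0,
$$
*where the first supremum runs over all interactions of range $\varepsilon$.*

*Proof.* By unitarity and density, we may assume that $\varphi\in C_c^\infty$ and that its support is at distance at least $2r>0$ from the starting points. Let $\varepsilon<\min(r,\frac12)$, write $\psi_t=U^W_y(t,0)\varphi$, and fix $\theta\in(0,1)$.

*Step 1: Short times.* Choose $t_0\in(0,T)$ such that $t_0\|\Delta\varphi\|\le\theta$ and such that the event
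$$
\Omega_1=\{|y^\nu_t-y^\nu_0|<r\text{ for all }\nu\text{ and all }t\le t_0\}
$$
has probability at least $1-\theta$. On $\Omega_1$ we have $W(t,y_t)\varphi=0$ for $t\le t_0$. The constant function $t\mapsto\varphi$ then solves both (1.1) and the free equation up to the source term $\Delta\varphi$. By Duhamel's formula and unitarity,
$$
\|\psi_t-\varphi_t\|\le2t\|\Delta\varphi\|\le2\theta\qquad\text{on }\Omega_1,\text{ for }t\le t_0 .
$$

*Step 2: Periodisation.* Choose $\ell\ge10$ such that the event $\Omega_2$ that $y$ stays in $[-\ell/4,\ell/4]^{dn}$ up to time $T$ has probability at least $1-\theta$. Let $\vartheta$ be a continuous real function, equal to $1$ on this cube and supported in $(-\ell/2,\ell/2)^{dn}$. Then
$$
\widetilde W(t,z)=\sum_{p\in\ell\mathbb Z^{dn}}\vartheta(z+p)\,W(t,z+p)
$$
is a periodic interaction of range $\varepsilon$. On $\Omega_1\cap\Omega_2$, for $t\ge t_0$, we have
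$$
\|\psi_t-\varphi_t\|\le2\theta+F_t(y),\qquad F_t(y):=\big\|U^{\widetilde W}_y(t,t_0)\varphi_{t_0}-\varphi_t\big\|\le 2\|\varphi\|.
$$
The functional $F_t$ depends only on the restriction of the path to $[t_0,T]$. Let $Z$ be uniform on $[0,\ell)^{dn}$ and independent of $y$. Modulo $\ell\mathbb Z^{dn}$, the point $Z+y_{t_0}$ is uniform and independent of $y$, and $y$ has stationary increments. Theorem 2.9 thus gives
$$
\mathbb E\,F_t(Z+y)^2\le C_\ell\,\Theta(\varepsilon)\|\varphi\|^2_{H^1}.
$$

*Step 3: Removal of the random shift.* Let $h\in C_c^\infty(0,\infty)$ equal $1$ on $[t_0,T]$. Since $h(0)=0$ and $\int|\hat h(\omega)|^2|\omega|^{1+2H}d\omega<\infty$, the spectral representation of fractional Brownian motion shows that $h$ lies in its Cameron–Martin space. For every $z$, the laws of $y$ and $z+y$ on $[t_0,T]$ are therefore equivalent. Consequently the law $\mu$ of $y$ on $[t_0,T]$ has a density $G$ with respect to the law of $Z+y$ on that interval. For every $K>0$,
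$$
\mathbb E\,F_t(y)^2\le K\,C_\ell\,\Theta(\varepsilon)\|\varphi\|_{H^1}^2+4\|\varphi\|^2\,\mu(G>K).
$$
The right-hand side depends neither on $W$ nor on $t$. Letting $\varepsilon\to0$ and then $K\to\infty$, we find that the upper limit of the quantity in the statement is at most $8\theta^2+8\theta\|\varphi\|^2$. Since $\theta$ is arbitrary, the proof is complete. ∎

We turn to the regime $Hd<1$. The delta potential is not an operator on $L^2$, but we shall see that each iterated integral (2.1) has a limit. We use the notation $\hat\rho(k)=\int e^{-ik\cdot x}\rho(x)dx$, $\bar dk=(2\pi)^{-d}dk$ and $\rho_\varepsilon=\varepsilon^{-d}\rho(\cdot/\varepsilon)$. The probabilistic input is the following standard consequence of local nondeterminism [Ber73].

**Lemma 3.2.** *Let $0\le u_0<u_1<\dots<u_p$ and $\nu_1,\dots,\nu_p\in\{1,\dots,n\}$. Set $\Phi(k)=\big|\mathbb E\exp\big(i\sum_jk_j\cdot y^{\nu_j}_{u_j}\big)\big|$. Then, for every $K\in\mathbb R^d$,*
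$$
\int\Phi\,dk_1\cdots dk_p\le C^p\prod_{j=1}^p(u_j-u_{j-1})^{-Hd},\qquad
\int\Phi\,\big|_{k_1=K-k_2-\dots-k_p}\,dk_2\cdots dk_p\le C^p\prod_{j=2}^p(u_j-u_{j-1})^{-Hd}.
$$

*Proof.* By the Mandelbrot–Van Ness representation [MVN68], each coordinate of $y^{\nu_j}_{u_j}$ has variance at least $c(u_j-u_{j-1})^{2H}$ conditionally on all the paths up to time $u_{j-1}$. The determinant of a Gaussian covariance matrix is the product of the successive conditional variances. This proves the first bound.

In the second integral, $-2\log\Phi$ is a non-negative quadratic polynomial in $(k_2,\dots,k_p)$. Its quadratic part is the covariance of the vector $(y^{\nu_j}_{u_j}-y^{\nu_1}_{u_1})_{j\ge2}$. We complete the square and use the same bound on the conditional variances. ∎

**Theorem 3.3.** *Let $Hd<1$ and $\lambda\in\mathbb R^n$. Let $\rho\in C_c^\infty(B(0,1))$ be real with $\int\rho=1$, and let $W_\varepsilon(z)$ be multiplication by $\sum_\nu\lambda_\nu\rho_\varepsilon(x-z^\nu)$. There are random unitary operators $U^\lambda(t,s)$, independent of $\rho$, such that for every $\varphi\in L^2$,*
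$$
\lim_{\varepsilon\to0}\;\sup_{0\le s\le t\le T}\mathbb E\big\|U^{W_\varepsilon}_y(t,s)\varphi-U^\lambda(t,s)\varphi\big\|^2=0 .
$$
*For all $s\le u\le t$ we have $U^\lambda(t,u)U^\lambda(u,s)=U^\lambda(t,s)$ almost surely. Moreover, for every Schwartz function $\varphi$, as $t\to0$,*
$$
\mathbb E\langle\varphi_t,U^\lambda(t,0)\varphi\rangle=\|\varphi\|^2-it\sum_\nu\lambda_\nu|\varphi(y_0^\nu)|^2+o(t). \tag{3.1}
$$

*Proof.* Put $\kappa=1-Hd>0$. Constants may depend on $\lambda$ and $\rho$.

*Step 1: Convergence.* We insert $\rho_\varepsilon(x-z)=\int\hat\rho(\varepsilon k)e^{ik\cdot(x-z)}\bar dk$ in (2.1) and obtain
$$
Z^{p,\varepsilon}_{ts}\varphi=\sum_{\nu_1,\dots,\nu_p}\int_{s<t_1<\dots<t_p<t}\int\prod_{j=1}^p\Big(\lambda_{\nu_j}\hat\rho(\varepsilon k_j)\,e^{-ik_j\cdot y^{\nu_j}_{t_j}}\Big)\,\Psi\;\prod_j\bar dk_j\,dt_j , \tag{3.2}
$$
where
$$
\Psi=U(t-t_p)e^{ik_p\cdot x}U(t_p-t_{p-1})\cdots e^{ik_1\cdot x}U(t_1-s)\varphi .
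$$
The vector $\Psi$ is deterministic and has norm $\|\varphi\|$. We expand $\mathbb E\|Z^{p,\varepsilon}_{ts}\varphi\|^2$ and bound the inner product of the two vectors $\Psi$ by $\|\varphi\|^2$. What is left is a characteristic function as in Lemma 3.2, with $2p$ times. Up to a null set, the product of the two time simplices is the union of at most $4^p$ simplices. Dirichlet's integral then gives
$$
\mathbb E\|Z^{p,\varepsilon}_{ts}\varphi\|^2\le C^p\|\varphi\|^2\int_{s=u_0<u_1<\dots<u_{2p}<t}\prod_{j=1}^{2p}(u_j-u_{j-1})^{\kappa-1}du_j\le\frac{C^p(t-s)^{2p\kappa}}{\Gamma(1+2p\kappa)}\|\varphi\|^2 .
$$
The square roots of these bounds are summable in $p$, uniformly in $\varepsilon$, $s$ and $t$.

If we compare two pairs $(\varepsilon,\rho)$ and $(\varepsilon',\rho')$, the product $\prod_j\hat\rho(\varepsilon k_j)$ in (3.2) is replaced by the difference of two such products. This difference is bounded, and it tends to zero pointwise as $\varepsilon,\varepsilon'\to0$. The characteristic function is integrable over $[0,T]^{2p}\times\mathbb R^{2pd}$. By dominated convergence, $Z^{p,\varepsilon}_{ts}\varphi$ is Cauchy in $L^2(\Omega;L^2)$, uniformly in $s\le t$, and its limit does not depend on $\rho$. The same then holds for the sum over $p$.

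*Step 2: Unitarity.* The adjoint of $Z^{p,\varepsilon}_{ts}$ has a representation like (3.2), with conjugate coefficients and with the unitary factors of $\Psi$ inverted and reversed. So Step 1 also applies to the adjoint propagators. Fix $s\le u\le t$. Along a subsequence, the three propagators and their adjoints converge almost surely on a countable dense subset of $L^2$. Being isometries, they converge strongly. The limits are therefore unitary and satisfy the composition law.

*Step 3: The expansion.* In Fourier variables, $\Psi$ is a translate of $\hat\varphi$ multiplied by a phase. Hence $|\langle\varphi_t,\Psi\rangle|\le G(k_1+\dots+k_p)$, where $G(K)=\int|\hat\varphi(k)||\hat\varphi(k-K)|\,\bar dk$ is integrable. The second bound in Lemma 3.2 gives, uniformly in $\varepsilon$,
$$
\big|\mathbb E\langle\varphi_t,Z^{p,\varepsilon}_{t0}\varphi\rangle\big|\le\frac{C^p\,t^{1+(p-1)\kappa}}{\Gamma(1+(p-1)\kappa)}\,\|G\|_{L^1}.
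$$
The terms with $p\ge2$ thus contribute $O(t^{1+\kappa})$. The term with $p=1$ converges to $\sum_\nu\lambda_\nu\int_0^t\mathbb E|\varphi_u(y^\nu_u)|^2du$. This proves (3.1). ∎

The last regime is $H>d/4$ with $d\in\{2,3\}$. Here the coupling must be renormalised, and we follow [DFT00] in reducing the problem to a Volterra equation for a charge. The argument is deterministic, and a single centre is enough for our purpose.

Fix a radial function $0\le\rho\in C_c^\infty(B(0,1))$ with $\int\rho=1$ and $\hat\rho>0$ everywhere. A multiple of $(b*b)^2$ will do, where $b\ge0$ is a radial bump function supported in $B(0,\frac12)$. For $0<\varepsilon\le1$, consider the rank-one interaction
$$
W_\varepsilon(z)u=-g_\varepsilon\,\langle\rho_\varepsilon(\cdot-z),u\rangle\,\rho_\varepsilon(\cdot-z),\qquad\frac1{g_\varepsilon}=\int\frac{\hat\rho(\varepsilon k)^2}{|k|^2+1}\,\bar dk. \tag{3.3}
$$
We associate with it the kernel and the symbol
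$$
K_\varepsilon(\tau,x)=\int\hat\rho(\varepsilon k)^2e^{-i\tau|k|^2+ik\cdot x}\,\bar dk,\qquad
\Lambda_\varepsilon(\zeta)=\int\hat\rho(\varepsilon k)^2\Big(\frac1{|k|^2+1}-\frac1{|k|^2-\zeta}\Big)\bar dk .
$$
For $\operatorname{Im}\zeta>0$ they are related by
$$
\Lambda_\varepsilon(\zeta)=g_\varepsilon^{-1}-i\int_0^\infty e^{i\zeta\tau}K_\varepsilon(\tau,0)\,d\tau. \tag{3.4}
$$
As $\varepsilon\to0$, the kernel $K_\varepsilon$ converges pointwise for $\tau>0$ to the free kernel $K_0$. The symbol $\Lambda_\varepsilon$ converges pointwise to $\Lambda_0$, which equals $\frac1{4\pi}\log(-\zeta)$ if $d=2$ and $\frac1{4\pi}(\sqrt{-\zeta}-1)$ if $d=3$.

**Lemma 3.4.** *Let $d\in\{2,3\}$ and $\sigma=(d-2)/4$. The following bounds hold uniformly in $0\le\varepsilon\le1$.*

1. *If $|x|\le R\sqrt\tau$, then $|K_\varepsilon(\tau,x)-K_\varepsilon(\tau,0)|\le C_R\,|x|^2\tau^{-1-d/2}$.*
2. *If $\operatorname{Im}\zeta\ge1$, then $|\Lambda_\varepsilon(\zeta)|\gtrsim\min(|\zeta|,\varepsilon^{-2})^{2\sigma}$.*

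*Proof.* It suffices to consider $\varepsilon>0$. We have $K_\varepsilon(\tau,x)=\tau^{-d/2}K_{\varepsilon/\sqrt\tau}(1,x/\sqrt\tau)$. For $\varepsilon'\le1$, the function $K_{\varepsilon'}(1,\cdot)$ is an average of translates of the smooth function $K_0(1,\cdot)$ by vectors of length at most $2$. For $\varepsilon'\ge1$, its second derivatives are bounded by $\int|k|^2\hat\rho(\varepsilon'k)^2\bar dk\lesssim1$. Hence
$$
|\nabla^2K_\varepsilon(\tau,x)|\le C_R\,\tau^{-1-d/2}\qquad\text{for }|x|\le R\sqrt\tau .
$$
As $K_\varepsilon$ is even in $x$, the first assertion follows.

For the second, note that $|\partial_\tau K_\varepsilon(\tau,0)|=|\Delta K_\varepsilon(\tau,0)|\lesssim\min(\varepsilon^{-d-2},\tau^{-1-d/2})$. An integration by parts shows that the integral in (3.4) is $O(\varepsilon^{-d}|\zeta|^{-1})$. On the other hand, $g_\varepsilon^{-1}\gtrsim\varepsilon^{2-d}$. This proves the bound for $|\zeta|\ge C_0\varepsilon^{-2}$, where $C_0$ is a large constant.

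Now let $|\zeta|\le C_0\varepsilon^{-2}$, so that $\hat\rho(\varepsilon k)\gtrsim1$ for $|k|^2\le3|\zeta|$. If $\operatorname{Re}\zeta\ge0$, we use
$$
-\operatorname{Im}\Lambda_\varepsilon(\zeta)=\int\hat\rho(\varepsilon k)^2\frac{\operatorname{Im}\zeta}{\big||k|^2-\zeta\big|^2}\,\bar dk .
$$
Restricting to the shell $\operatorname{Im}\zeta\le|k|^2-\operatorname{Re}\zeta\le2\operatorname{Im}\zeta$ gives the lower bound $c|\zeta|^{d/2-1}$. If $\operatorname{Re}\zeta<0$, we write
$$
\Lambda_\varepsilon(\zeta)=-(\zeta+1)\int\frac{\hat\rho(\varepsilon k)^2}{(|k|^2+1)(|k|^2-\zeta)}\,\bar dk .
$$
The integrand takes values in the first quadrant, and $|\zeta+1|\ge|\zeta|/2$. Restricting to $|k|^2\le|\zeta|$ gives the same lower bound. ∎

**Theorem 3.5.** *Let $d\in\{2,3\}$, $n=1$ and $y\in C^\theta([0,T];\mathbb R^d)$ with $d/4<\theta\le1$. Let $W_\varepsilon$ be given by (3.3). For all $s\le t$, the operators $U^{W_\varepsilon}_y(t,s)$ converge strongly to unitary operators $U_y(t,s)$, which satisfy the composition law. If $\varphi$ is a Schwartz function with $\varphi(y_0)\ne0$, then $U_y(t,0)\varphi\ne\varphi_t$ for all $t$ in a non-empty open subset of $(0,T)$.*

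*Proof.* We extend $y$ by a constant after time $T$. Since $\theta>\frac12$, there is an $R$ such that $|y_t-y_s|\le R\sqrt{t-s}$ for all $s<t$. Let $\varphi$ be a Schwartz function. Constants may depend on $y$ and $\varphi$.

*Step 1: The charge equation.* For $\varepsilon\ge0$ and a locally integrable function $q$, define $I_\varepsilon[q](t)$ by its Fourier transform,
$$
\widehat{I_\varepsilon[q]}(t,k)=i\hat\rho(\varepsilon k)\int_0^te^{-i(t-s)|k|^2-ik\cdot y_s}q(s)\,ds ,
$$
and set
$$
R_\varepsilon q(t)=i\int_0^t\big(K_\varepsilon(t-s,y_t-y_s)-K_\varepsilon(t-s,0)\big)q(s)\,ds .
$$
By Duhamel's formula, $\psi^\varepsilon_t=U^{W_\varepsilon}_y(t,0)\varphi$ equals $\varphi_t+I_\varepsilon[q_\varepsilon](t)$, where $q_\varepsilon(t)=g_\varepsilon\langle\rho_\varepsilon(\cdot-y_t),\psi^\varepsilon_t\rangle$ is a bounded function. Pairing this identity with $\rho_\varepsilon(\cdot-y_t)$ and using (3.4), we obtain
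$$
\Lambda_\varepsilon q_\varepsilon=h_\varepsilon:=f_\varepsilon+R_\varepsilon q_\varepsilon,\qquad f_\varepsilon(t)=(\rho_\varepsilon*\varphi_t)(y_t).
$$
Here $\Lambda_\varepsilon$ acts by multiplication on the transform $\int_0^\infty e^{i\zeta t}q(t)dt$.

We work in $L^2_A=L^2(\mathbb R_+,e^{-2At}dt)$, with $A\ge1$. By Lemma 3.4(2) and the Paley–Wiener theorem, the operators $\Lambda_\varepsilon^{-1}$ are bounded on $L^2_A$ uniformly in $\varepsilon$ and $A$. They converge strongly to $\Lambda_0^{-1}$. By Lemma 3.4(1), the kernel of $R_\varepsilon$ is bounded by $C(t-s)^{2\theta-d/2-1}$, which is integrable near the diagonal because $\theta>d/4$. Hence $\|R_\varepsilon\|\lesssim A^{d/2-2\theta}$, and $R_\varepsilon\to R_0$ strongly by dominated convergence. Finally, $f_\varepsilon$ converges boundedly to $f_0(t)=\varphi_t(y_t)$.

Fix $A$ so large that $\|\Lambda_\varepsilon^{-1}R_\varepsilon\|\le\frac12$ for all $\varepsilon$. The Neumann series shows that $q_\varepsilon\to q_0$ and $h_\varepsilon\to h_0$ in $L^2_A$, where
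$$
q_0=\Lambda_0^{-1}h_0,\qquad h_0=f_0+R_0q_0. \tag{3.5}
$$

*Step 2: Convergence of the wave function.* Let $\varepsilon>0$. Writing the squared norm as a double time integral of $K_\varepsilon$, and subtracting the same expression for a centre at rest, we find
$$
\|I_\varepsilon[q](t)\|^2=2\operatorname{Im}\int_0^t\bar q\,R_\varepsilon q\,ds+\int\hat\rho(\varepsilon k)^2\Big|\int_0^te^{is|k|^2}q(s)\,ds\Big|^2\bar dk .
$$
In the variable $\omega=|k|^2$, the last integral carries a weight which is at most $C\min(\omega,\varepsilon^{-2})^{2\sigma}$. Multiplication by the indicator of an interval is bounded on $H^\sigma(\mathbb R)$ for $0\le\sigma<\frac12$, uniformly in the interval [Str67]. Therefore, for $p\in L^2(\mathbb R)$,
$$
\sup_{t\le T}\big\|I_\varepsilon[e^{A\cdot}p](t)\big\|\lesssim\min\big(\|p\|_{H^\sigma},\;\varepsilon^{-2\sigma}\|p\|_{L^2}\big). \tag{3.6}
$$

Let $p_\varepsilon=e^{-A\cdot}q_\varepsilon$, extended by zero to negative times, so that $p_\varepsilon\to p_0$ in $L^2$. We claim that $I_\varepsilon[q_\varepsilon-q_0](t)\to0$ in $L^2$. For $d=2$ we have $\sigma=0$, and this is immediate from (3.6).

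For $d=3$, split $p_\varepsilon$ into its parts with frequency above and below $\varepsilon^{-2}$. By Lemma 3.4(2), the high part has $L^2$ norm $O(\varepsilon)$, so it contributes $O(\varepsilon^{1/2})$ to (3.6). The low part is bounded in $H^{1/2}$ and converges to $p_0$ in $L^2$, hence in $H^{1/4}$. This proves the claim.

In both cases $p_0\in H^\sigma$, so that $I_0[q_0](t)\in L^2$ by (3.6) and Fatou's lemma. Since $I_\varepsilon[q_0]=\rho_\varepsilon*I_0[q_0]$, we conclude that
$$
\psi^\varepsilon_t\longrightarrow\varphi_t+I_0[q_0](t)\quad\text{in }L^2,\text{ for every }t\le T .
$$

*Step 3: Properties of the limit.* By density and a shift of time, $U^{W_\varepsilon}_y(t,s)$ converges strongly for all $s\le t$. The interaction commutes with complex conjugation. The adjoint propagator is thus the complex conjugate of the propagator along the reversed path $u\mapsto y_{t-u}$, and it converges strongly as well. The limit is therefore unitary and satisfies the composition law.

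The Fourier transform of $I_0[q_0](t)$ is continuous in $k$, and at $k=0$ it equals $i\int_0^tq_0\,ds$. It remains only to show that $q_0$ does not vanish almost everywhere on $[0,T]$. Suppose that it does. Then $R_0q_0=0$ on $[0,T]$. The primitive of $h_0$ is obtained from $q_0$ by the multiplier $i\Lambda_0(\zeta)/\zeta$, which is bounded and analytic for $\operatorname{Im}\zeta>A$, hence causal. So $h_0=0$ on $[0,T]$ as well. By (3.5), the continuous function $f_0$ then vanishes on $[0,T]$. This contradicts $f_0(0)=\varphi(y_0)\ne0$. ∎

The three regimes together cover all pairs $(d,H)$, and we arrive at our main result.

**Theorem 3.6.** *Let $d,n\ge1$ and $H\in(0,1)$. Let $y^1,\dots,y^n$ be independent fractional Brownian motions of index $H$ in $\mathbb R^d$, with arbitrary starting points.*

1. *Suppose that $d\ge\max(1/H,4H)$. For every family $(W_\varepsilon)$ of interactions of range $\varepsilon$ and every $\varphi\in L^2$, the solution of (1.1) converges to $e^{it\Delta}\varphi$ in $L^2(\Omega;L^2)$. The convergence is uniform in $t\le T$ and in the choice of the family.*

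2. *Suppose that $d<\max(1/H,4H)$. There is a family $(W_\varepsilon)$ of interactions of range $\varepsilon$ such that, for all $s\le t$ and $\varphi\in L^2$, the functions $U^{W_\varepsilon}_y(t,s)\varphi$ converge in $L^2(\Omega;L^2)$. The limit is a random unitary propagator which is not the free one.*

*Proof.* The first assertion is Theorem 3.1.

For the second, suppose first that $Hd<1$. We apply Theorem 3.3 with $\lambda=(1,0,\dots,0)$. By (3.1), the limit is not free on any Schwartz function with $\varphi(y^1_0)\ne0$.

Otherwise $1/H\le d<4H$, which forces $d\in\{2,3\}$ and $H>d/4$. Almost surely, $y^1$ is $\theta$-Hölder for some $\theta\in(d/4,H)$. We attach the interaction (3.3) to $y^1$ and let the other scatterers be inactive. Theorem 3.5 gives almost sure convergence to a unitary propagator, and convergence in $L^2(\Omega;L^2)$ follows by boundedness. If $\varphi$ is a Schwartz function with $\varphi(y_0^1)\ne0$, the limit almost surely differs from $\varphi_t$ on a non-empty open set of times. Hence it does so with positive probability at some fixed rational time. ∎
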